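\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\da}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Singular limits for fractional reaction-diffusion equations\\ by comparison with explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
M\'el\'eard and Mirrahimi proved that, in a population model with fractional diffusion and small mutation steps, the Hopf-Cole transform of the density converges to the viscosity solution of a Hamilton-Jacobi equation. We give a short proof of this theorem under the same hypotheses. The convergence follows from one Taylor estimate and the classical maximum principle, applied to two barriers read off the Hopf-Lax formula. It needs no half-relaxed limits and no comparison theorem for viscosity solutions, and it comes with an error bound of order $\sqrt\e$, uniform in space. The method also covers the Fisher-KPP nonlinearity, and the accompanying long range/long time limits are recovered from Jensen's inequality. All the results hold in any dimension.
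\end{abstract}

\section{Introduction}

This paper concerns the population model
\begin{equation}\label{SM}
\begin{cases}
\p_t n+(-\Delta)^{\al/2}n=n\,R(n,I),\qquad I(t)=\int_\R n(x,t)\,dx,\\
n(x,0)=n^0(x),\quad x\in\R,
\end{cases}
\end{equation}
where $0<\al<2$ and
\[
(-\Delta)^{\al/2}f(x)=-\int_0^\infty\big[f(x+h)+f(x-h)-2f(x)\big]\frac{dh}{h^{1+\al}} .
\]
Competition is either local, as in the Fisher-KPP equation,
\begin{equation}\label{loc}
R(n,I)=1-n,
\end{equation}
or acts through the total population, as in selection-mutation models,
\begin{equation}\label{nonloc}
R(n,I)=R(I).
\end{equation}

For classical diffusion, the description of such equations by Hamilton-Jacobi limits goes back to Freidlin \cite{F} and Evans and Souganidis \cite{ES}. M\'el\'eard and Mirrahimi \cite{MM} found two rescalings suited to \eqref{SM}. The first follows the exponentially fast fronts of Cabr\'e and Roquejoffre \cite{CR}. The second shrinks the mutation steps and leads to their main result, restated below as Theorem \ref{th:main}. Their proof establishes local bounds on the Hopf-Cole transform, propagates a logarithmic modulus of continuity, and passes to the half-relaxed limits of \cite{BP}, treating small and large jumps separately. It ends by invoking a strong comparison principle.

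Later work has enlarged the class of models. Bouin, Garnier, Henderson and Patout \cite{BGHP} treat integrable fat-tailed kernels, using the same scheme for small mutations. Mirrahimi \cite{M} allows trait-dependent growth and thinner initial tails; following Br\"andle and Chasseigne \cite{BC}, she regularizes one half-relaxed limit and tests the other against it. For exponentially decaying kernels, Jeddi \cite{J} obtains a variational formula from the Feynman-Kac representation and a large deviation principle for paths.

Our aim is a simpler proof of the results of \cite{MM}. We write down the limit first, by the Hopf-Lax formula, and compare it directly with the solution. The point is that the logarithmic modulus of continuity is needed only for the barriers. They are made of translates, maxima and averages of the initial datum, so they inherit it at no cost. Thus no regularity estimate has to be proved for the solution, and the jump integral is never split. The argument relies on translation invariance and does not address the trait-dependent problems of \cite{M,J}.

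Several ingredients are borrowed. The rescalings and the logarithmic modulus come from \cite{MM}, and the Hopf-Lax formula is classical \cite{E}. Obtaining a smooth supersolution of a convex equation by mollification is a standard device in error estimates \cite{K,BJ}, and $\sqrt\e$ is the familiar rate of Crandall and Lions \cite{CL}. Our lower barrier is an analytic form of the change of measure in Cram\'er's theorem. Barriers with a logistic amplitude appear in \cite{MM,BGHP}, and the use of Jensen's inequality with the semigroup is an old device for semilinear heat equations.

\section{The main results}

For both rescalings we set $u_\e=\e\log n_\e$. In the case \eqref{nonloc} we assume, for positive constants $C_1,C_2$ and $0<I_m\le I_0\le I_M$,
\begin{equation}\label{as:R}
R(I_0)=0,\qquad -C_1\le R'\le -C_2\ \text{ on }\R^+,\qquad I_m\le I_\e(0)\le I_M .
\end{equation}

\subsection{Long range and long time}

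Let $n$ solve \eqref{SM}, with an initial datum that may depend on $\e$, and put
\begin{equation}\label{res}
n_\e(x,t)=n\big({\rm sgn}(x)|x|^{1/\e},\,t/\e\big),\qquad I_\e(t)=I(t/\e).
\end{equation}
We assume, with $0<C_m<1<C_M$,
\begin{equation}\label{as:tail}
\frac{C_m}{1+|x|^{(1+\al)/\e}}\le n_\e(x,0)\le\frac{C_M}{1+|x|^{(1+\al)/\e}} .
\end{equation}

\begin{theorem}\label{th:kpp}
Let $n_\e$ be given by \eqref{res} with \eqref{loc}, and assume \eqref{as:tail}.

\noindent(i) As $\e\to0$, $u_\e\to\min(0,t-(1+\al)\log|x|)$ uniformly on $\R\times[0,T]$, for each $T$.

\noindent(ii) Locally uniformly in $t>0$, $n_\e\to0$ in $\{t<(1+\al)\log|x|\}$ and $n_\e\to1$ in $\{t>(1+\al)\log|x|\}$, the convergence being uniform on compact subsets of these two regions.
\end{theorem}

\begin{theorem}\label{th:RI}
Let $n_\e$ be given by \eqref{res} with \eqref{nonloc}, and assume \eqref{as:R} and \eqref{as:tail}.

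\noindent(i) As $\e\to0$, $u_\e\to\min(0,-(1+\al)\log|x|)$ uniformly on $\R\times[0,T]$, for each $T$.

\noindent(ii) Along subsequences, $n_\e$ converges weakly-$*$ in $L^\infty(\R\times\R^+)$ to a function supported in $[-1,1]\times\R^+$.
\end{theorem}

\subsection{Small steps and long time}

The second rescaling of \cite{MM} is
\begin{equation}\label{SMe}
\e\,\p_t n_\e=\cL_\e n_\e+n_\e R(n_\e,I_\e),\qquad I_\e(t)=\int_\R n_\e(x,t)\,dx,\qquad n_\e(\cdot,0)=e^{u_\e^0/\e},
\end{equation}
where
\[
\cL_\e f(x)=\int_0^\infty\big[f(x+e^{\e k}-1)+f(x-e^{\e k}+1)-2f(x)\big]\frac{e^k\,dk}{(e^k-1)^{1+\al}} .
\]
We assume that, for some $A\in(0,\al)$ and $B>0$, and all $\e,x,h$,
\begin{gather}
u_\e^0\to u^0\quad\text{locally uniformly as }\e\to0,\label{as:conv}\\
u_\e^0(x)\le B-A\log(1+|x|),\label{as:decay}\\
u_\e^0(x+h)\le u_\e^0(x)+A\log(1+|h|).\label{as:mod}
\end{gather}
The Hamiltonian and its Legendre transform are
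\[
H(p)=\int_0^\infty\big(e^{pk}+e^{-pk}-2\big)\frac{e^k\,dk}{(e^k-1)^{1+\al}}\in[0,+\infty],
\qquad H^*(v)=\sup_p\,\{p\cdot v-H(p)\}.
\]
With $c=\max_{|p|\le A}|DH(p)|$, we define the Hopf-Lax operator
\begin{equation}\label{HL}
S_t\phi(x)=\max_{|v|\le c}\,\{\phi(x+tv)-tH^*(v)\}.
\end{equation}
Viscosity solutions are understood to be continuous on $\R\times[0,\infty)$, and no growth condition is imposed on them. Here is the main theorem.

\begin{theorem}\label{th:main}
Let $n_\e$ solve \eqref{SMe} with \eqref{nonloc}, and assume \eqref{as:R} and \eqref{as:conv}--\eqref{as:mod}.

\noindent(i) As $\e\to0$, $I_\e\to I_0$ locally uniformly in $(0,\infty)$, and $u_\e\to u:=S_tu^0$ locally uniformly in $\R\times[0,\infty)$. The function $u$ is Lipschitz continuous in $(x,t)$, it is the unique viscosity solution of
\begin{equation}\label{HJ}
\p_tu-H(D_xu)=0,\qquad u(\cdot,0)=u^0,
\end{equation}
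and it satisfies $\|D_xu\|_\infty\le A$ and $\max_xu(x,t)=0$ for all $t\ge0$. Moreover, for $\e\le\e_0:=(\al-A)/4$,
\begin{equation}\label{rate}
|u_\e(x,t)-S_tu_\e^0(x)|\le C\sqrt\e\,(1+t)\qquad\text{in }\R\times[0,\infty).
\end{equation}
(ii) Along subsequences, $n_\e$ converges weakly-$*$ in $L^\infty(0,\infty;\mathcal M^1(\R))$ to a measure supported in $\{u=0\}$.
\end{theorem}

\begin{theorem}\label{th:main2}
Let $n_\e$ solve \eqref{SMe} with \eqref{loc}. Assume \eqref{as:conv}--\eqref{as:mod} and $n_\e(\cdot,0)\le C_M$, where $C_M\geq 1$.

\noindent(i) As $\e\to0$, $u_\e\to u:=\min(0,S_tu^0+t)$ locally uniformly in $\R\times[0,\infty)$. The function $u$ is Lipschitz continuous in $(x,t)$, with $\|D_xu\|_\infty\le A$, and it is the unique viscosity solution of
\begin{equation}\label{HJ2}
\max\big(\p_tu-H(D_xu)-1,\;u\big)=0,\qquad u(\cdot,0)=u^0 .
\end{equation}
Moreover, for $\e\le\e_0$,
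\begin{equation}\label{rate2}
|u_\e(x,t)-\min(0,S_tu_\e^0(x)+t)|\le C\sqrt\e\,(1+t)\qquad\text{in }\R\times[0,\infty).
\end{equation}
(ii) For $t>0$, $n_\e\to0$ locally uniformly in $\{u<0\}$, and $n_\e\to1$ locally uniformly in ${\rm Int}\,\{u=0\}$.
\end{theorem}

These four theorems are those of \cite{MM}. The explicit limits in the last two and the bounds \eqref{rate}, \eqref{rate2} are by-products of the present proof.

Let us describe the idea behind Theorem \ref{th:main}. After division by the mass the equation is linear, and for $w=\e\log n_\e$ it reads $\p_tw=H_\e[w]$, where $H_\e[w]=e^{-w/\e}\cL_\e e^{w/\e}$. On smooth functions with the modulus \eqref{as:mod}, $H_\e[w]$ differs from $H(Dw)$ by $O(\e(1+\|D^2w\|_\infty))$. The maximum in \eqref{HL} is a supersolution of \eqref{HJ}, each of its competitors is a subsolution, and both facts survive mollification. Mollifying at scale $\da$ costs $\da$ in the data and $\e/\da$ in the equation, so we take $\da=\sqrt\e$.

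Section \ref{sec:prel} recalls the maximum principle, and Section \ref{sec:long} proves Theorems \ref{th:kpp} and \ref{th:RI}. A reader interested only in the main theorem can skip Section \ref{sec:long}: the Taylor estimate and the mollification are in Section \ref{sec:est}, and the proof is in Section \ref{sec:main}. Theorem \ref{th:main2} is proved in Section \ref{sec:main2}, and Section \ref{sec:multi} deals with $\R^N$. The appendix checks that the explicit limits are the unique viscosity solutions; this plays no part in the convergence proofs.

\section{Notation and preliminary results}\label{sec:prel}

The letter $C$ denotes positive constants independent of $\e,\da,x,t,v$, and $D=D_x$. As in \cite{MM}, solutions of \eqref{SM} and \eqref{SMe} are classical. By this we mean that they are bounded and continuous on each strip $\R\times[0,T]$, $C^1$ in $t$ and $C^2$ in $x$ for $t>0$, and that $I$ is finite and continuous in the case \eqref{nonloc}. Sub- and supersolutions have the same regularity.

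In this section $\cL$ stands for $-(-\Delta)^{\al/2}$ or $\cL_\e$. Both problems then have the form $\p_tn=\cL n+nR$, provided that time in \eqref{SMe} is measured by $t/\e$.

\begin{lemma}\label{lem:comp}
Let $f$ be locally Lipschitz. If $n_1$ is a subsolution and $n_2$ a supersolution of $\p_tn=\cL n+f(n)$, and $n_1\le n_2$ at $t=0$, then $n_1\le n_2$.
\end{lemma}

\begin{proof}
The function $\chi=\log(1+|x|^2)$ has bounded second derivatives and satisfies $\chi(x+h)-\chi(x)\le2\log(1+|h|)$. Hence $\cL\chi\le K$ for some $K>0$. Work on $[0,T]$, let $\lambda$ be a Lipschitz constant of $f$ on the range of $n_1,n_2$, and let $\eta>0$. If $z=e^{-\lambda t}(n_1-n_2)-\eta(\chi+(K+1)t)$ were positive somewhere, it would have a positive maximum at a time $t>0$. At that point $n_1>n_2$, so $0\le(\p_t-\cL)z\le-\eta$, which is absurd. Let $\eta\to0$.
\end{proof}

The operator $\cL$ generates a L\'evy process \cite[Theorem 31.5]{S}: there are probability measures $\mu_t$ such that $P_t\phi=\mu_t*\phi$ solves $\p_tm=\cL m$, $m(\cdot,0)=\phi$, for all $\phi\in C_c^\infty$. By Lemma \ref{lem:comp} and uniform approximation, any solution $m$ whose initial datum vanishes at infinity equals $P_t[m(\cdot,0)]$. In particular its integral is constant in time.

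\begin{lemma}\label{lem:I}
In the case \eqref{nonloc}, assume \eqref{as:R} and let $n^0$ vanish at infinity. Then $m=nI(0)/I(t)$ is the solution $P_tn^0$ of the linear equation, and
\[
I_m\le I(t)\le I_M,\qquad |I(t)-I_0|\le I_Me^{-C_2I_mt}.
\]
\end{lemma}

\begin{proof}
The function $n\exp(-\int_0^tR(I))$ solves the linear equation, so its integral is $I(0)$. Thus $I(t)=I(0)\exp\int_0^tR(I)$, that is, $I'=IR(I)$. The bounds follow from this ordinary differential equation and \eqref{as:R}.
\end{proof}

In the case \eqref{loc} we use the logistic flow $\Phi_t(a)=ae^t/(1-a+ae^t)$. If $0\le n^0\le C_M$, Lemma \ref{lem:comp} gives
\begin{equation}\label{logistic}
0\le n\le\Phi_t(C_M)\le C_M,\qquad\text{and }\Phi_t(C_M)\to1\text{ as }t\to\infty .
\end{equation}

\section{The proofs of Theorems \ref{th:kpp} and \ref{th:RI}}\label{sec:long}

Here $\cL=-(-\Delta)^{\al/2}$, and $C$ may depend on $T$. We use the classical fact that $\mu_t$ has a smooth density $p_t(z)\le Ct|z|^{-1-\al}$ \cite{BG}, and that $P_t\phi$ solves the linear equation for every bounded continuous $\phi$. With $g(y)=1/(1+|y|^{1+\al})$, assumption \eqref{as:tail} says that $C_mg\le n^0\le C_Mg$. We need two bounds. The first is
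\begin{equation}\label{Pup}
P_tg\le C(1+t)\,g .
\end{equation}
It is clear for $|y|\le1$. For $|y|>1$, in the integral $\int p_t(z)g(y-z)\,dz$ use $g(y-z)\le Cg(y)$ where $|z|\le|y|/2$, and $p_t(z)\le Ct\,g(y)$ elsewhere. The second bound is that, for $G\ge0$ nondecreasing, $t\le T$ and $\e\le1$,
\begin{equation}\label{Plow}
P_{t/\e}[G(g)]\ge(1-C\e)\,G(C^{-1}\e^\gamma g),\qquad\gamma=2(1+\al)/\al .
\end{equation}
Indeed, the set $|z|\le\e^{-2/\al}$ has $\mu_{t/\e}$-measure at least $1-C\e$, and on it $g(y-z)\ge2^{-1-\al}g(y)g(z)\ge C^{-1}\e^\gamma g(y)$. Finally, $g_\e(x)=g(|x|^{1/\e})$ satisfies
\begin{equation}\label{ge}
\big|\e\log g_\e(x)-\min(0,-(1+\al)\log|x|)\big|\le\e\log2 .
\end{equation}

\subsection{The proof of Theorem \ref{th:kpp}}

The function $f(a)=a(1-a)$ is concave. By Jensen's inequality, $\underline n=P_t[\Phi_t(C_mg)]$ satisfies
\[
\p_t\underline n-\cL\underline n=P_t\big[f(\Phi_t(C_mg))\big]\le f(\underline n),
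\]
so $\underline n\le n$. Since $f(a)\le a$, we also have $n\le C_Me^tP_tg$. Put $z_\e=e^{t/\e}g_\e(x)$. From \eqref{logistic}, \eqref{Pup}, \eqref{Plow} and $\Phi_t(a)\ge ae^t/(1+ae^t)$ we obtain, for $t\le T$,
\[
\frac{1-C\e}{1+C\e^{-\gamma}z_\e^{-1}}\le n_\e\le\min\big(\Phi_{t/\e}(C_M),\;C\e^{-1}z_\e\big).
\]
Hence $u_\e=\min(0,\e\log z_\e)+O(\e|\log\e|)$, and (i) follows from \eqref{ge}. On compact subsets of the first region in (ii), $z_\e$ is exponentially small, and on compact subsets of the second it is exponentially large. So the same bounds give (ii). \qed

\subsection{The proof of Theorem \ref{th:RI}}

Lemma \ref{lem:I}, \eqref{Pup} and \eqref{Plow} give $C^{-1}\e^\gamma g_\e\le n_\e\le C\e^{-1}g_\e$ for $t\le T$ and small $\e$. With \eqref{ge}, this proves (i) and shows that $n_\e\to0$ locally uniformly in $\{|x|>1\}$. Lemma \ref{lem:I} also gives $n_\e\le C_MI_M/I_m$ for all times, and (ii) follows. \qed

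\section{A Taylor estimate and the Hopf-Lax function}\label{sec:est}

Let $\cK$ be the set of functions $\phi$ such that
\[
|\phi(x+h)-\phi(x)|\le A\log(1+|h|)\qquad\text{for all }x,h .
\]
These functions are $A$-Lipschitz. The set $\cK$ is stable under translations, addition of constants, maxima, minima, averages and pointwise limits. By \eqref{as:conv} and \eqref{as:mod}, it contains $u_\e^0$ and $u^0$.

Write $M(dk,d\nu)$ for the product of $e^k(e^k-1)^{-1-\al}dk$ on $(0,\infty)$ and the counting measure on $\nu\in\{-1,1\}$. Then, as principal values at $k=0$,
\[
H_\e[\phi](x):=e^{-\phi/\e}\cL_\e e^{\phi/\e}(x)=\int\Big(e^{[\phi(x+(e^{\e k}-1)\nu)-\phi(x)]/\e}-1\Big)dM,
\qquad H(p)=\int\big(e^{k\,p\cdot\nu}-1\big)dM .
\]

\begin{lemma}\label{lem:taylor}
If $\phi\in\cK\cap C^2$ and $\e\le\e_0$, then $\;|H_\e[\phi]-H(D\phi)|\le C\e\,(A+\|D^2\phi\|_\infty)$.
\end{lemma}

\begin{proof}
Fix $x$ and $\nu$, and let $G(s)=\phi(x+(e^s-1)\nu)$. The two exponents to be compared are
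\[
a=\frac{G(\e k)-G(0)}{\e},\qquad b=kG'(0).
\]
Since $\phi\in\cK$, both are at most $Ak$. Also $|G''(s)|\le(A+\|D^2\phi\|_\infty)e^{2s}$ for $s\ge0$. By Taylor's formula,
\[
|e^a-e^b|\le e^{Ak}|a-b|\le\tfrac{\e}{2}\,(A+\|D^2\phi\|_\infty)\,k^2e^{(A+2\e_0)k}.
\]
The function $k^2e^{(A+2\e_0)k}$ is $M$-integrable, near $0$ because $\al<2$, and near infinity because $A+2\e_0<\al$.
\end{proof}

The function $H$ is convex and nonnegative, with $H(0)=0$. It is smooth for $|p|<\al$ and infinite for $|p|>\al$. Hence $H^*$ is convex, $0\le H^*(v)\le\al|v|$, and
\begin{equation}\label{dual}
H(p)\ge p\cdot v-H^*(v)\ \text{ for all }p,v,\qquad H(p)=\max_{|v|\le c}\{p\cdot v-H^*(v)\}\ \text{ for }|p|\le A,
\end{equation}
the maximum being attained at $v=DH(p)$.

\begin{lemma}\label{lem:HL}
Let $\phi\in\cK$ and $U(x,t)=S_t\phi(x)$.

\noindent(i) $U(\cdot,t)\in\cK$, and for $s,t\ge0$ we have $0\le U(x,t+s)-U(x,t)\le Acs$ and
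\begin{equation}\label{DPP}
U(x,t+s)=\max_{|v|\le c}\,\{U(x+sv,t)-sH^*(v)\}.
\end{equation}
(ii) For each $\da>0$ there is a smooth function $W$ on $\R\times[0,\infty)$ such that
\[
W(\cdot,t)\in\cK,\qquad|W-U|\le C\da,\qquad|D^2W|\le C/\da,\qquad\p_tW\ge H(DW).
\]
The constant $C$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
(i) $U(\cdot,t)$ is a maximum of elements of $\cK$. Using the same velocity on both time intervals gives ``$\le$'' in \eqref{DPP}. For ``$\ge$'', replace two velocities $v,v'$ by $\bar v=(sv+tv')/(s+t)$ and note that $(s+t)H^*(\bar v)\le sH^*(v)+tH^*(v')$. The bound in time follows from \eqref{DPP} and $H^*\ge0=H^*(0)$.

(ii) Let $\rho$ be a smooth probability density with compact support in $\{|y|<1,\ 0<\sigma<1\}$, and set
\[
W(x,t)=\iint U(x+\da y,t+\da\sigma)\rho(y,\sigma)\,dy\,d\sigma .
\]
The first three properties follow from (i). Averaging \eqref{DPP} gives $W(x,t+s)\ge W(x+sv,t)-sH^*(v)$ for each $|v|\le c$. Letting $s\to0$, we get $\p_tW\ge v\cdot DW-H^*(v)$. Now maximize over $v$ and use \eqref{dual}.
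\end{proof}

The next lemma concerns only the limit equations. For finite Hamiltonians its first part is a textbook result \cite[Section 10.3]{E}. Since our $H$ takes the value $+\infty$, a proof is included in the appendix.

\begin{lemma}\label{lem:visc}
If $u^0\in\cK$, then $S_tu^0$ is the unique viscosity solution of \eqref{HJ}. If also $u^0\le0$, then $\min(0,S_tu^0+t)$ is the unique viscosity solution of \eqref{HJ2}.
\end{lemma}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

By Lemma \ref{lem:I}, $I_\e\in[I_m,I_M]$, $I_\e\to I_0$ locally uniformly in $(0,\infty)$, and $m_\e=n_\e I_\e(0)/I_\e(t)$ solves
\begin{equation}\label{lin}
\e\,\p_tm_\e=\cL_\e m_\e,\qquad m_\e(\cdot,0)=e^{u_\e^0/\e}.
\end{equation}
Note that $e^{w/\e}$ is a supersolution of this equation when $\p_tw\ge H_\e[w]$, and a subsolution when $\p_tw\le H_\e[w]$.

\medskip\noindent{\bf Step 1. (The two barriers)}
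Let $\e\le\e_0$, and take $W$ from Lemma \ref{lem:HL} with $\phi=u_\e^0$ and $\da=\sqrt\e$. By Lemma \ref{lem:taylor}, there is a constant $C_0$, independent of $\e$, such that
\[
|W-S_tu_\e^0|\le C_0\sqrt\e,\qquad|H_\e[W]-H(DW)|\le C_0\sqrt\e .
\]
For $|v|\le c$, define
\[
\overline w=W(x,t)+C_0\sqrt\e\,(1+t),\qquad
\underline w=W(x+tv,0)-tH^*(v)-C_0\sqrt\e\,(1+t).
\]
Then $\underline w\le u_\e^0\le\overline w$ at $t=0$. Since $H_\e$ commutes with translations and ignores additive constants,
\begin{align*}
\p_t\overline w&\ge H(D\overline w)+C_0\sqrt\e\ge H_\e[\overline w],\\
\p_t\underline w&=v\cdot D\underline w-H^*(v)-C_0\sqrt\e\le H(D\underline w)-C_0\sqrt\e\le H_\e[\underline w].
\end{align*}
Both barriers are bounded above on strips, because $S_tu^0_\e\le B$. Lemma \ref{lem:comp} therefore gives $\underline w\le\e\log m_\e\le\overline w$. Taking the maximum over $v$, we find
\[
|\e\log m_\e-S_tu_\e^0|\le C_0\sqrt\e\,(2+t).
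\]
As $|u_\e-\e\log m_\e|\le\e\log(I_M/I_m)$, this proves \eqref{rate}.

\medskip\noindent{\bf Step 2. (The limit)}
Directly from \eqref{HL},
\begin{equation}\label{speed}
|S_tu_\e^0(x)-S_tu^0(x)|\le\max_{|y-x|\le ct}|u_\e^0(y)-u^0(y)| .
\end{equation}
So $u_\e\to u=S_tu^0$ locally uniformly. The Lipschitz bounds are in Lemma \ref{lem:HL}, and the equation and its uniqueness are in Lemma \ref{lem:visc}.

\medskip\noindent{\bf Step 3. (The constraint)}
Since $H^*\ge0=H^*(0)$, we have $u^0\le u(\cdot,t)\le\max u^0$. It is thus enough to show that $\max u^0=0$. Let $s_\e=\max u_\e^0$. By \eqref{as:conv} and \eqref{as:decay}, these maxima are attained in a fixed compact set for small $\e$, so $s_\e\to\max u^0$. Within distance $\e$ of a maximum point, $u_\e^0\ge s_\e-A\e$. Hence, with $q=2/A$ and $\e<1/q$,
\[
2\e\,e^{-A}e^{s_\e/\e}\le I_\e(0)\le e^{(1/\e-q)s_\e}\int_\R e^{qu_\e^0}\,dx\le Ce^{(1/\e-q)s_\e},
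\]
where the last inequality uses \eqref{as:decay}. As $I_m\le I_\e(0)\le I_M$, it follows that $s_\e\to0$.

\medskip\noindent{\bf Step 4. (Proof of (ii))}
The bound $I_\e\le I_M$ gives weak-$*$ sequential compactness in $L^\infty(0,\infty;\mathcal M^1(\R))$, the dual of $L^1(0,\infty;C_0(\R))$. On compact subsets of the open set $\{u<0\}$, $n_\e=e^{u_\e/\e}\to0$ uniformly. Every limit is therefore supported in $\{u=0\}$. \qed

\section{Proof of Theorem \ref{th:main2}}\label{sec:main2}

We keep the upper barrier, and give the lower one a logistic amplitude.

\begin{lemma}\label{lem:ray}
Let $\e\le\e_0$, and suppose that $u_\e(\cdot,t_0)\ge\phi$ for some $t_0\ge0$ and $\phi\in\cK$. For $|v|\le c$, put $\theta=1-H^*(v)-C_3\sqrt\e$, where $C_3$ depends only on $A$ and $\al$. Then, for all $x$ and $t\ge0$,
\begin{equation}\label{ray}
\frac1{n_\e(x,t_0+t)}\le e^{-[\phi(x+tv)-A\sqrt\e+\theta t]/\e}+\frac1\e\int_0^te^{-\theta s/\e}\,ds .
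\end{equation}
\end{lemma}

\begin{proof}
Let $r(z)=\sqrt{\e+|z|^2}-\sqrt\e$ and $\psi=-A\log(1+r)$. Since $r$ is nonnegative and $1$-Lipschitz, $\psi\in\cK$. Moreover
\[
\psi\le0=\psi(0),\qquad\psi(z)\le A\sqrt\e-A\log(1+|z|),\qquad|D^2\psi|\le2A/\sqrt\e .
\]
Lemma \ref{lem:taylor} provides $C_3$ such that $H_\e[\psi]\ge H(D\psi)-C_3\sqrt\e$. Put $y=x+tv$, let $b$ solve $\e b'=b(\theta-b)$ with $\e\log b(0)=\phi(y)-A\sqrt\e$, and set
\[
\underline n(z,s)=b(s)\,e^{\psi(z+sv-y)/\e}.
\]
Then $\e\log\underline n(z,0)\le\phi(y)-A\log(1+|z-y|)\le\phi(z)$, and by \eqref{dual}
\[
\frac{\e\,\p_s\underline n-\cL_\e\underline n}{\underline n}=\theta-b+v\cdot D\psi-H_\e[\psi]\le1-b\le1-\underline n .
\]
Lemma \ref{lem:comp} gives $n_\e(x,t_0+t)\ge\underline n(x,t)=b(t)$, and $1/b(t)$ is the right-hand side of \eqref{ray}.
\end{proof}

\noindent{\bf Step 1. (Proof of (i))}
The function $e^{-t/\e}n_\e$ is a subsolution of \eqref{lin}, so $u_\e\le\overline w+t$, with $\overline w$ as in Section \ref{sec:main}. Also $u_\e\le\e\log C_M$ by \eqref{logistic}. This is the upper bound in \eqref{rate2}.

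For the lower bound, apply Lemma \ref{lem:ray} with $t_0=0$ and $\phi=u_\e^0$, and call $F$ the first term on the right of \eqref{ray}. Since $u_\e^0\le\e\log C_M$, we have $e^{-\theta t/\e}\le C_MF$. Hence
\[
1/n_\e(x,t)\le F+(t/\e)\max(1,e^{-\theta t/\e})\le(1+C_Mt/\e)\max(1,F).
\]
Take logarithms, use $\log(1+s)\le\sqrt s$, and maximize over $v$ to complete the proof of \eqref{rate2}. The rest of (i) follows from \eqref{speed} and Lemmas \ref{lem:HL} and \ref{lem:visc}, because $u^0\le0$.

\medskip\noindent{\bf Step 2. (Proof of (ii))}
The convergence to $0$ in $\{u<0\}$ is immediate from (i). Let $E$ be a compact subset of ${\rm Int}\,\{u=0\}\cap\{t>0\}$. Choose $\tau>0$ such that $t>\tau$ and $u(x,t-\tau)=0$ for all $(x,t)\in E$. For such a point, \eqref{rate2} allows us to apply Lemma \ref{lem:ray} with
\[
t_0=t-\tau,\qquad v=0,\qquad\phi=\min(0,S_{t_0}u_\e^0+t_0)-C\sqrt\e\,(1+t_0)\in\cK .
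\]
By \eqref{speed}, $\phi(x)\to0$ uniformly on $E$. Therefore
\[
1/n_\e(x,t)\le e^{-(\tau+o(1))/\e}+(1-C_3\sqrt\e)^{-1}\longrightarrow1
\]
uniformly on $E$. The opposite bound is \eqref{logistic}, at time $t/\e$. \qed

\section{The multi-dimensional case}\label{sec:multi}

In $\R^N$, let $\nu$ range over $S^{N-1}$ with its surface measure $dS$. Put $M(dk,d\nu)=e^k(e^k-1)^{-1-\al}dk\,dS(\nu)$ and, as principal values,
\[
\cL_\e f(x)=\int\big[f(x+(e^{\e k}-1)\nu)-f(x)\big]dM,\qquad H(p)=\int\big(e^{k\,p\cdot\nu}-1\big)dM .
\]
In \eqref{SM} use the $N$-dimensional fractional Laplacian, and in \eqref{res} replace ${\rm sgn}(x)$ by $x/|x|$.

\begin{theorem}
With these definitions, Theorems \ref{th:kpp}--\ref{th:main2} hold in $\R^N$, with the closed unit ball in place of $[-1,1]$.
\end{theorem}

\begin{proof}
Apart from the values of the constants, the dimension enters in three places.

(a) In Section \ref{sec:long}, now $p_t(z)\le Ct|z|^{-N-\al}$, which does not affect \eqref{Plow}. In the proof of \eqref{Pup}, $|z|>|y|/2$ implies $|z|\ge|y-z|/3$, so $p_t(z)\le Ct\,g(y)|y-z|^{1-N}$. This suffices, since $|\cdot|^{1-N}g$ is integrable.

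(b) In Step 3 of Section \ref{sec:main}, replace $2\e$ by the volume of a ball of radius $\e$, and take $q=(N+1)/A$.

(c) Step 3 of the appendix uses that $H(p)\to\infty$ as $|p|\to\al$. If this fails, the radial function $H$ is bounded by some $K$ on $\{|p|\le\al\}$, and we argue as follows. A solution $w$ of \eqref{HJ} is $\al$-Lipschitz in $x$: use $H^*(v)\le\al|v|$ in \eqref{mono}, with $sv$ fixed and $s\to0$. So $\p_tw\le K$ in the viscosity sense, and $w\le u^0+Kt$ by $(*)$. Step 3 then applies, for both equations, with the supersolution $A\sqrt{1+|x|^2}+Kt$ in place of $\Psi_T$.
\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:visc}}

Write $U=S_tu^0$. Test functions are smooth and touch at local extrema with $t>0$.

\medskip\noindent{\bf Step 1. (The formulas give solutions)}
Let $U-\vp$ have a local extremum at $(x,t)$, so that $|D\vp(x,t)|\le A$. By \eqref{DPP},
\[
\max_{|v|\le c}\{U(x+sv,t-s)-U(x,t)-sH^*(v)\}=0 .
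\]
With $\vp$ in place of $U$, the left-hand side equals $s(H(D\vp)-\p_t\vp)+o(s)$ by \eqref{dual}. For small $s$ it is nonnegative at a maximum of $U-\vp$ and nonpositive at a minimum. So $U$ solves \eqref{HJ}.

Now let $u^0\le0$ and $u=\min(0,U+t)$. Only the subsolution inequality at points where $U+t\ge0$ remains to be checked. Let $v$ be a maximizer in \eqref{HL} at such a point, and $\theta=1-H^*(v)$. Then $u^0(x+tv)+\theta t\ge0$, so $\theta\ge0$. Using the same $v$ gives $u(x+sv,t-s)\ge-\theta s=u(x,t)-\theta s$. If $u-\vp$ has a maximum at $(x,t)$, it follows that $\p_t\vp\le v\cdot D\vp+\theta\le H(D\vp)+1$.

\medskip\noindent{\bf Step 2. (Any solution lies above the formula)}
We use a standard fact:

\smallskip\noindent$(*)$ \emph{If $f$ is continuous and $\p_tf\ge0$ in the viscosity sense in an open set, then $f$ is nondecreasing in $t$ along each segment $\{y\}\times[t_1,t_2]$ in that set.}

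\smallskip\noindent To see it, minimize $f(z,t)+|z-y|^2/\eta+\eta/(t_2-t)$ over a thin cylinder around the segment. The minimum cannot be interior, and for small $\eta$ it is not on the lateral side. So it lies at $t=t_1$, and we let $\eta\to0$.

Let $w$ solve \eqref{HJ}. By \eqref{dual}, $(*)$ applies to $w(z-tv,t)+tH^*(v)$ for every $v$. Thus
\begin{equation}\label{mono}
w(x,t+s)\ge w(x+sv,t)-sH^*(v)\qquad\text{for all }x,v\text{ and }s,t\ge0,
\end{equation}
and in particular $w\ge U$.

If $w$ solves \eqref{HJ2}, then $w\le0$, and the same argument applies to $w-t$ in the open set $\{w<0\}$. Suppose that $w(x,t)<0$, take $v$ and $\theta$ as in Step 1, and put $y=x+tv$. If $w(y-sv,s)<0$ for all $s\in(0,t]$, then $w(x,t)\ge u^0(y)+\theta t$. Otherwise, let $t_0$ be the last time $s<t$ at which $w(y-sv,s)=0$. Then $0>w(x,t)\ge\theta(t-t_0)$, so $\theta<0$, and again $w(x,t)\ge\theta t\ge u^0(y)+\theta t$. Hence $w\ge\min(0,U+t)$.

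\medskip\noindent{\bf Step 3. (Any solution lies below the formula)}
As in Widder's theorem for the heat equation \cite{W}, the growth at infinity is controlled by the equation itself. Since $D^2H>0$ and $H(p)\to\infty$ as $|p|\to\al$, $DH$ is a diffeomorphism from $\{|p|<\al\}$ onto the whole space. So, for $t<T$,
\[
\Psi_T(x,t)=(T-t)H^*\Big(\frac{x}{T-t}\Big)=\max_p\,\{p\cdot x-(T-t)H(p)\}
\]
is a smooth solution of $\p_t\Psi=H(D\Psi)$. Let $w$ solve \eqref{HJ}. By \eqref{mono}, $w\le w(0,T+1)+\Psi_{T+1}$. Also $\Psi_T\ge\Psi_{T+1}+H(p)$, where $p$ is the maximizer for $\Psi_{T+1}$, and $|p|\to\al$ as $|x|\to\infty$. Therefore
\begin{equation}\label{growth}
w-\Psi_T\to-\infty\quad\text{as }|x|\to\infty,\text{ uniformly in }t\in[0,T).
\end{equation}
Take $W$ from Lemma \ref{lem:HL} with $\phi=u^0$, so that $W+C\da\ge U$. For $\eta>0$, set
\[
\vp=\log\big(e^{W+C\da}+\eta\,e^{\Psi_T}\big)+\frac{\eta}{T-t}.
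\]
The space-time gradient of the logarithm is a convex combination of those of $W$ and $\Psi_T$. By convexity of $H$, $\p_t\vp>H(D\vp)$, so $w-\vp$ has no local maximum with $0<t<T$. But $w-\vp$ is negative at $t=0$, and tends to $-\infty$ as $|x|\to\infty$ or $t\to T$. Hence $w\le\vp$. Letting $\eta\to0$ and then $\da\to0$ gives $w\le U$.

If $w$ solves \eqref{HJ2}, then $w-t$ is a nonpositive subsolution of \eqref{HJ}. It satisfies \eqref{growth} because $\Psi_T\to\infty$ as $|x|\to\infty$, uniformly in $t$. The same argument gives $w\le U+t$, and so $w\le\min(0,U+t)$. \qed

\end{document}
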